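\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,indentfirst}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\n}{\underline{n}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\hgt}{\overline{\epsilon}}
\newcommand{\proof}{\noindent\textit{Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf\Large Large Excursions of Reflected L\'evy Processes:\\
Short Proofs of the Scaling Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
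\maketitle

\begin{abstract}
For a L\'evy process attracted to a stable law, Cui, Wu and Xu proved that
a long excursion above the infimum converges, after scaling, to a stable
excursion. We deduce this directly from the unconditioned invariance
principle. The excursion measure is an explicit average over the excursions
that straddle fixed times, and each of these is a continuous functional at
almost every stable path. The argument also covers high excursions, with no
need for spectral positivity. The theorems of the same authors on negative
drift and heavy tails are reproved from one exponential supermartingale and
the law of large numbers.
\end{abstract}

\section{Introduction and main results}

Let $X=\{X_t:t\ge0\}$ be a real L\'evy process started at $0$, with Gaussian
coefficient $\sigma$ and L\'evy measure $\nu$, whose paths are not monotone.
Put $\underline X_t:=\inf_{s\le t}X_s$, and let $\n$ be the It\^o measure of
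the excursions of $X-\underline X$ away from $0$. An excursion $\epsilon$ has
\textit{lifetime} $\zeta$ and \textit{height} $\hgt:=\sup_s\epsilon_s$, and
equals $0$ from time $\zeta$ on. Excursions describe the path of $X$ after
its infimum \cite{GP}. In queueing theory, $\zeta$ and $\hgt$ are the length
of a busy period and its peak workload \cite{Asm,Zwart}.

Cui, Wu and Xu \cite{CWX} found the shape of $\epsilon$ when $\zeta$ or
$\hgt$ is large. Our main purpose is a short proof of their first main
result, Theorem~\ref{T1} below. We also reprove their other three theorems.
Their two corollaries on $X$ started from a positive level are not
revisited.

We write $D:=D([0,\infty);\mathbb R)$ for the space of c\`adl\`ag paths with
the $J_1$ topology, and $\Rightarrow$ for weak convergence. None of the
limits below has a fixed discontinuity, so the convergence also holds on
each compact time interval, as formulated in \cite{CWX}.

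\medskip
\textit{\textbf{The oscillating case.}} Here the hypothesis is as follows.

\begin{assumption}\label{A1}
There are a positive function $c$ and a strictly stable process $Y$, of index
$\alpha\in(0,2]$ and with $\rho:=\PP(Y_1\le0)\in(0,1)$, such that
$X_t/c(t)\Rightarrow Y_1$ as $t\to\infty$.
\end{assumption}

Let $\n^Y$ be the excursion measure of $Y-\underline Y$. For any path
$\omega$, set $\omega^{(t)}:=\{\omega_{ts}/c(t):s\ge0\}$.

\begin{theorem}[{\cite[Theorem 1.2]{CWX}}]\label{T1}
Under Assumption~\ref{A1}, as $t\to\infty$,
\[
\n\big(\epsilon^{(t)}\in\cdot\mid\zeta>t\big)
\Rightarrow\n^Y(\,\cdot\mid\zeta>1)\quad\text{on }D.
\]
\end{theorem}

The proof in \cite{CWX} passes to the process conditioned to stay positive
by an $h$-transform \cite{Ch}. It needs an invariance principle for that
process, adapted from Chaumont and Doney \cite{CD}, as well as the
asymptotics of the ladder renewal function and of the entrance law, due to
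Doney and Rivero \cite{DR}. This yields the meander, which is then glued to
a free process and stopped. We use none of these steps. If $\ex_u(\omega)$
is the excursion of $\omega-\underline\omega$ that straddles the time $u$,
then
\[
\n\big(F(\epsilon^{(t)})\big)=\mathrm{const}(t)\cdot\int_0^\infty e^{-u}\,
\EE\Big[\frac{F}{1-e^{-\zeta}}\big(\ex_u(X^{(t)})\big)\Big]\,du .
\]
Since $X^{(t)}\Rightarrow Y$ and $\ex_u$ is almost surely continuous at $Y$,
the theorem follows by dominated convergence.

The idea of obtaining a conditioned limit from an unconditioned one through
a continuous path functional is due to Bolthausen \cite{Bol}. Doney
\cite{Don} treated asymptotically stable random walks, and these two papers
are the closest in method to ours. Bolthausen's functional picks the first
long stretch on which the walk stays above its initial level, so all earlier
stretches have to be controlled. The straddling excursion involves only the
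time of a minimum and a passage time, and it handles all lifetime thresholds
at once. Sampling an excursion at an exponential time is classical; see
Greenwood and Pitman \cite{GP}. Mijatovi\'c and Uribe Bravo \cite{MU} use
the endpoints of straddling excursions to prove convergence of excursion
lengths and local times. Lambert and Simatos \cite{LS} study the converse
passage, from excursions to processes.

One more application of the Markov property deals with high excursions.

\begin{theorem}\label{T2}
Under Assumption~\ref{A1}, as $t\to\infty$,
\[
\frac{\n(\hgt>c(t))}{\n(\zeta>t)}\to
C_Y:=\frac{\n^Y(\hgt>1)}{\n^Y(\zeta>1)}
\quad\text{and}\quad
\n\big(\epsilon^{(t)}\in\cdot\mid\hgt>c(t)\big)
\Rightarrow\n^Y(\,\cdot\mid\hgt>1)\quad\text{on }D.
\]
If $X$ is spectrally positive and $c$ is normalized so that
$\EE[e^{-\lambda Y_1}]=e^{\lambda^\alpha}$, then
$C_Y=(\alpha-1)\Gamma(1-\rho)$.
\end{theorem}

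\begin{remark}
The spectrally positive case is \cite[Theorem 1.4]{CWX}; for random walks,
compare \cite{Don}. The general conditional limit was conjectured in
\cite[Remark 1.5]{CWX}, together with the tail $\n(\hgt>x)\sim C/x$. That
tail does not hold in general: by \eqref{scal} below, it fails for $X=Y$
whenever $\alpha\rho<1$.
\end{remark}

\textit{\textbf{The negative-drift case.}} Write
$\overline\nu(x):=\nu([x,\infty))$.

\begin{assumption}\label{A2}
We have $\beta:=-\EE[X_1]\in(0,\infty)$, the point $0$ is regular for
$(0,\infty)$, and $\overline\nu$ is regularly varying at infinity with index
$-\theta<-1$.
\end{assumption}

In this case $\n(\zeta)<\infty$. Let $\mathcal P$ and $\mathcal T$ be
independent, with
\[
\PP(\mathcal P>y)=(y/\beta)^{-\theta},\quad y\ge\beta,
\qquad\text{and}\qquad
\PP(\mathcal T\le s)=\frac{\n(\zeta\wedge s)}{\n(\zeta)},\quad s\ge0.
\]

\begin{theorem}[{\cite[Theorem 1.7]{CWX}}]\label{T3}
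Under Assumption~\ref{A2}, as $t\to\infty$,
\[
\n(\zeta>t)\sim\n(\hgt>\beta t)\sim\n(\zeta>t,\ \hgt>\beta t)
\sim\n(\zeta)\,\overline\nu(\beta t).
\]
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.8]{CWX}}]\label{T4}
Let Assumption~\ref{A2} hold. Under $\n(\,\cdot\mid\zeta>t)$, as
$t\to\infty$,
\begin{enumerate}
\item[(1)] $\{\epsilon_s/t:s\ge0\}\Rightarrow
\{\mathcal P\one_{\{s\ge\mathcal T\}}:s\ge0\}$ in $D$;
\item[(2)] $\{\epsilon_{ts}/t:s>0\}\Rightarrow
\{(\mathcal P-\beta s)^+:s>0\}$ in $D((0,\infty);\mathbb R)$.
\end{enumerate}
\end{theorem}

The single big jump behind these results is familiar for random walks and
queues \cite{Dur,Asm,Zwart}. Local versions, under a stronger condition on
$\nu$, appear in \cite{WX}. The proofs in \cite{CWX} start from the
first-passage asymptotics of \cite{DS} and other heavy-tail theorems. We
avoid these inputs by cutting the excursion at its first jump of size at
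least $\delta t$, where $\delta$ is small and fixed. A crude truncation
bound in the manner of Fuk and Nagaev \cite{FN} then removes the excursions
with no such jump.

\medskip
\textit{\textbf{Organization of this paper.}} Section~\ref{S2} lists the
textbook facts that we use and proves two lemmas on straddling excursions.
Theorems~\ref{T1} and~\ref{T2} are proved in Section~\ref{S3}.
Section~\ref{S4}, which depends only on Section~\ref{S21}, proves
Theorems~\ref{T3} and~\ref{T4}.

\section{Preliminaries}\label{S2}

\subsection{Fluctuation theory}\label{S21}

The first fact below is \cite[Corollary VII.3.6]{JS}. For the others, see
Chapters II, IV, VI and VIII of \cite{Ber}.

\begin{enumerate}
\item[(F1)] \textit{Invariance principle.} L\'evy processes converge weakly
in $D$ as soon as their values at time $1$ do. Thus Assumption~\ref{A1}
gives $X^{(t)}\Rightarrow Y$ in $D$.

\item[(F2)] \textit{Duality.} For fixed $u$, the process
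$\{X_{(u-s)-}-X_u:s\le u\}$ has the law of $-X$ on $[0,u]$. In particular,
$X_u-\underline X_u$ has the law of $\sup_{s\le u}X_s$.

\item[(F3)] \textit{Compensation formula.} Let $\widehat\kappa$ be the
Laplace exponent of the inverse local time of $X-\underline X$ at $0$,
normalized by $\widehat\kappa(1)=1$. Its L\'evy measure is
$\n(\zeta\in\cdot)$, and $\widehat\kappa(q)=q^\rho$ when $X=Y$. If
$\epsilon^g$ denotes the excursion that starts at time $g$, then for $q>0$
and measurable $F\ge0$,
\[
\EE\Big[\sum_g e^{-qg}F(\epsilon^g)\Big]=\frac{\n(F)}{\widehat\kappa(q)} .
\]
Moreover, $\n(\zeta>x)$ and $\n(\hgt>x)$ are finite for all $x>0$.

\item[(F4)] \textit{Markov property.} Let $T$ be a stopping time. Under
$\n$, on $\{T<\infty,\epsilon_T>0\}$, the path $\epsilon_{T+\cdot}$ evolves
as $\epsilon_T+X'$ sent to $0$ on entering $(-\infty,0]$. Here $X'$ is a
copy of $X$ independent of the path up to time $T$.
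\end{enumerate}

No regularity is required here. If $0$ is an irregular or a holding point
for $X-\underline X$, then $\n$ is finite and the local time is that of
\cite[Section IV.5]{Ber}.

\subsection{Two auxiliary lemmas}

For $\omega\in D$, let $\underline\omega$ be its running infimum and
$r:=\omega-\underline\omega$. For $u>0$, define
\begin{equation}\label{gd}
g:=\sup\{s\le u:r_s=0\},\quad d:=\inf\{s\ge u:r_s=0\},\quad
\ex_u(\omega):=\{r_{g+s}\one_{\{g+s<d\}}:s\ge0\}.
\end{equation}
The path $\ex_u(\omega)$ has lifetime $d-g$, and it is the zero path when
$r_u=0$. Let $\n_t$ be the image of $\n/\widehat\kappa(1/t)$ under
$\epsilon\mapsto\epsilon^{(t)}$.

\begin{lemma}\label{L1}
For measurable $F\ge0$, put $\widetilde F:=F/(1-e^{-\zeta})$, with
$\widetilde F:=0$ at the zero path. Then
\begin{equation}\label{rep}
\n_t(F)=\int_0^\infty e^{-u}\,
\EE\big[\widetilde F\big(\ex_u(X^{(t)})\big)\big]\,du .
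\end{equation}
\end{lemma}

\proof The measure $e^{-u}du$ gives mass $e^{-g}(1-e^{-\zeta})$ to an
excursion interval $(g,g+\zeta)$. The excursions of $X^{(t)}$ are the paths
$(\epsilon^g)^{(t)}$, and they start at the times $g/t$. Hence
\[
\int_0^\infty e^{-u}\widetilde F\big(\ex_u(X^{(t)})\big)\,du
=\sum_g e^{-g/t}F\big((\epsilon^g)^{(t)}\big).
\]
Take expectations and apply (F3) with $q=1/t$.
\qed

Call $\omega$ \textit{good at $u$} if, with $m:=\underline\omega_u$ and
$\omega_{0-}:=\omega_0$, there are times $0<g<u<d<\infty$ such that
\begin{enumerate}
\item[(a)] $\omega$ is continuous at $g$ and $\omega_g=m$;
\item[(b)] $\omega_s\wedge\omega_{s-}>m$ for all $s\in[0,d)\setminus\{g\}$;
\item[(c)] $\underline\omega_s<m$ for all $s>d$.
\end{enumerate}
These times are then the ones in \eqref{gd}.

\begin{lemma}\label{L2}
If $\omega$ is good at $u$ and $\omega^k\to\omega$ in $D$, then
$\ex_u(\omega^k)\to\ex_u(\omega)$ in $D$, and the lifetimes and heights
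converge too.
\end{lemma}

\proof Suppose first that $\omega^k\to\omega$ locally uniformly. Then the
same holds for $\underline\omega^k\to\underline\omega$ and for the reflected
paths $r^k\to r$. Let $g_k,d_k$ be the times \eqref{gd} of $\omega^k$.

\textbf{Step 1: the endpoints.} If the running infimum of a path is smaller
at $b$ than at $a$, then the reflected path has a zero in $(a,b]$. Indeed,
it vanishes at the first entrance into $(-\infty,y]$, for any $y$ strictly
between the two values. For small $\eta>0$, (b) and (c) give
\[
\underline\omega_{g-\eta}>\underline\omega_u>\underline\omega_{d+\eta}
\quad\text{and}\quad\inf_{[g+\eta,d-\eta]}r>0 .
\]
These strict inequalities pass to $\omega^k$ for large $k$. So $r^k$ has
zeros in $(g-\eta,u]$ and in $(u,d+\eta]$, and none in $[g+\eta,d-\eta]$.
Therefore $g_k\to g$ and $d_k\to d$, and the lifetimes converge.

\textbf{Step 2: the paths.} Put $h:=r\one_{[0,d)}$,
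$h^k:=r^k\one_{[0,d_k)}$ and $I_k:=[d\wedge d_k,d\vee d_k)$. The oscillation
of $r$ on $I_k$ tends to $0$, because $r$ is c\`adl\`ag. The value of $r$ at
the left end of $I_k$ also tends to $0$, because $r_d=r^k_{d_k}=0$. Thus,
for large $k$,
\[
\|h^k-h\|_\infty\le\sup_{[0,d+1]}|r^k-r|+\sup_{I_k}r\to0 .
\]
Let $\eta_k:=|g_k-g|+1/k$, and let $\lambda_k$ be the time change that is
linear on $[0,\eta_k]$ and equals $s+g-g_k$ for $s\ge\eta_k$. It tends
uniformly to the identity. The times $g_k+\lambda_k(s)$ and $g+s$ coincide
for $s\ge\eta_k$, and otherwise both lie within $\eta_k$ of $g$. Since $h$
is continuous at $g$ by (a),
\[
\|\ex_u(\omega^k)\circ\lambda_k-\ex_u(\omega)\|_\infty
=\sup_{s\ge0}\big|h^k_{g_k+\lambda_k(s)}-h_{g+s}\big|\to0 .
\]
This gives convergence in $D$ and convergence of the heights.

In general, choose time changes $\mu_k$, tending uniformly to the identity,
such that $\omega^k\circ\mu_k\to\omega$ locally uniformly, and apply the two
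steps to $\omega^k\circ\mu_k$. Then $(\mu_k(g_k),\mu_k(d_k))$ is an
excursion interval of $\omega^k$, and it contains $u$ for large $k$. So
$\ex_u(\omega^k)$ and $\ex_u(\omega^k\circ\mu_k)$ differ only by the time
change $\mu_k(g_k+\cdot)-\mu_k(g_k)$, which tends uniformly to the identity.
\qed

\section{The oscillating case}\label{S3}

Assumption~\ref{A1} is in force in this section. For $X=Y$ and
$c(t)=t^{1/\alpha}$, the right-hand side of \eqref{rep} does not depend on
$t$, so it equals $\n^Y(F)$. As $\widehat\kappa(1/t)=t^{-\rho}$ in this
case,
\begin{equation}\label{scal}
\n^Y(\zeta>t)=t^{-\rho}\,\n^Y(\zeta>1)
\quad\text{and}\quad
\n^Y(\hgt>x)=x^{-\alpha\rho}\,\n^Y(\hgt>1),\qquad t,x>0.
\end{equation}
Both constants are positive because $\n^Y\ne0$, and neither $\zeta$ nor
$\hgt$ has an atom in $[0,\infty)$ under $\n^Y$.

The next proposition rests on two classical properties of minima; see
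Millar \cite{Mil}. We include their proofs.

\begin{proposition}\label{P1}
For each $u>0$, the path $Y$ is almost surely good at $u$.
\end{proposition}

\proof For $s>0$, the variable $Y_s$ has no atoms, and it is negative with
probability $\rho\in(0,1)$. By Blumenthal's zero-one law, $Y$ enters both
open half-lines immediately. The function $Y^*_s:=Y_s\wedge Y_{s-}$ is lower
semicontinuous, and almost surely it has the following two properties.

\textit{(i) No jump time of $Y$ is a local minimum of $Y^*$.} Countably many
stopping times exhaust the jumps. By the strong Markov property, $Y$ takes
values below $Y_s$ immediately after each jump time $s$. The same statement
holds for the process $-Y$. Hence, by (F2) at integer times, $Y^*$ also
takes values below $Y_{s-}$ immediately before $s$.

\textit{(ii) Distinct local minima of $Y^*$ have distinct values.} For
rationals $0\le a<b<a'<b'$, the difference
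$\min_{[a',b']}Y^*-\min_{[a,b]}Y^*$ is almost surely the sum of the atomless
variable $Y_{a'}-Y_b$ and a variable independent of it. So it is almost
surely nonzero.

Now let $m:=\underline Y_u$ and $d:=\inf\{s:Y_s<m\}$, so that (c) holds.
Almost surely $m<0$, and $Y_{u-}=Y_u>m$ by (F2). Hence $d>u$, and $Y^*_g=m$
for some $g\in(0,u)$. Also $d<\infty$, since $\underline Y_s$ has the law of
$s^{1/\alpha}\underline Y_1$ and therefore tends to $-\infty$. Every
$s\in(0,d)$ with $Y^*_s=m$ is a local minimum of $Y^*$. Thus (i) gives (a),
and (ii) gives (b).
\qed

\textit{\textbf{Proof of Theorem~\ref{T1}.}}
Let $G:D\to[0,1]$ be continuous, let $\delta>0$ and $x\ge0$, and put
$F:=G\one_{\{\zeta>\delta,\,\hgt>x\}}$. Then
$\widetilde F\le1/(1-e^{-\delta})$. The set $\{\zeta=\delta\}\cup\{\hgt=x\}$
is $\n^Y$-null. By \eqref{rep} for $Y$, the path $\ex_u(Y)$ almost surely
lies outside this set, for almost every $u$. For such $u$, Lemma~\ref{L2}
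and Proposition~\ref{P1} show that $\widetilde F\circ\ex_u$ is almost surely
continuous at $Y$. So (F1) yields
$\EE[\widetilde F(\ex_u(X^{(t)}))]\to\EE[\widetilde F(\ex_u(Y))]$. Dominated
convergence in \eqref{rep} gives
\begin{equation}\label{main}
\n_t(G;\ \zeta>\delta,\ \hgt>x)\to\n^Y(G;\ \zeta>\delta,\ \hgt>x).
\end{equation}
Taking $\delta=1$ and $x=0$, we conclude that
\[
\n\big(G(\epsilon^{(t)})\mid\zeta>t\big)
=\frac{\n_t(G;\ \zeta>1)}{\n_t(\zeta>1)}\to\n^Y(G\mid\zeta>1).
\]
\qed

\textit{\textbf{Proof of Theorem~\ref{T2}.}}
We need to let $\delta\to0$ in \eqref{main} with $x=1$. Consider the finite
quantities
\[
a_t:=\n_t(\hgt>1,\ \zeta\le\delta),\qquad
b_t:=\n_t(\hgt>1,\ \zeta>\delta),\qquad
p_t:=\PP\big(\underline X^{(t)}_\delta\le-1\big).
\]
An excursion counted in $a_t$ must fall by at least $1$ within time $\delta$
of its first passage above $1$. So (F4) gives $a_t\le p_t(a_t+b_t)$. By
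\eqref{main}, $\limsup_t b_t\le\n^Y(\hgt>1)$. By (F1),
$\limsup_t p_t\le\PP(\underline Y_\delta\le-1)$, which tends to $0$ with
$\delta$. Hence $\lim_{\delta\to0}\limsup_t a_t=0$, and \eqref{main} implies
\[
\n_t(G;\ \hgt>1)\to\n^Y(G;\ \hgt>1).
\]
Dividing by $\n_t(\hgt>1)$ gives the conditional limit. Taking $G=1$ and
dividing by $\n_t(\zeta>1)$ gives the ratio $C_Y$.

Finally, $\n^Y(\zeta>1)=1/\Gamma(1-\rho)$ by (F3). If
$\EE[e^{-\lambda Y_1}]=e^{\lambda^\alpha}$, then the normalized local time
is $-\underline Y$ and the scale function is
$W(x)=x^{\alpha-1}/\Gamma(\alpha)$. The identity
$\n^Y(\hgt>x)=W'(x)/W(x)$ from \cite[Section 8.2]{Kyp} then gives
$\n^Y(\hgt>1)=\alpha-1$.
\qed

\section{The negative-drift case}\label{S4}

Assumption~\ref{A2} is in force in this section. We start with three
standard observations.

First, $\n(\zeta)<\infty$. Indeed, the Wiener--Hopf factorization
\cite[Chapter VI]{Ber} gives
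$\n(1-e^{-q\zeta})/q\le\widehat\kappa(q)/q=1/\kappa(q)$, where $\kappa$ is
the exponent of the upward ladder time. Since $X$ drifts to $-\infty$, we
have $\kappa(0)>0$, and we may let $q\to0$.

Second, $\epsilon_0=0$ $\n$-almost everywhere. By (F2) and regularity,
$X-\underline X$ spends no Lebesgue time at $0$. By the compensation formula
for the jumps of $X$, it therefore never jumps from $0$.

Third, for predictable $H\ge0$ and $y>0$,
\begin{equation}\label{comp}
\n\Big(\sum_{0<s<\zeta}H_s\one_{\{\Delta\epsilon_s\ge y\}}\Big)
=\overline\nu(y)\cdot\n\Big(\int_0^\zeta H_s\,ds\Big).
\end{equation}
To see this, apply (F4) at a time $v>0$, compensate the jumps of $X'$, and
let $v\downarrow0$.

Fix $p\in(1,\theta\wedge2)$, and put $\gamma:=(p-1)/2$ and
$\delta:=\gamma\beta/(8\theta)<\beta/4$. Define
\[
J=J(t):=\inf\{s>0:\Delta\epsilon_s\ge\delta t\}.
\]

\begin{lemma}\label{L3}
As $t\to\infty$, we have
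$\n\big(\{\zeta>t\text{ or }\hgt>\beta t\}\cap\{J=\infty\}\big)
=O(t^{-2\theta})=o(\overline\nu(\beta t))$.
\end{lemma}

\proof Let $x:=\delta t$ and $\lambda:=\gamma x^{-1}\log x$. Let $Z$ be the
L\'evy process obtained from $\{X_s+\beta s/2:s\ge0\}$ by deleting the jumps
in $[x,\infty)$. Its mean is at most $-\beta/2$, so for $x>1$,
\[
\log\EE[e^{\lambda Z_1}]\le-\frac{\beta\lambda}2+\frac{\sigma^2\lambda^2}2
+\int_{(-\infty,x)}(e^{\lambda y}-1-\lambda y)\,\nu(dy).
\]
The integral over $(-\infty,1]$ is $o(\lambda)$ by dominated convergence,
since $\int(|y|\wedge y^2)\,\nu(dy)<\infty$. As $e^z-1-z\le z^pe^z$ for
$z\ge0$, the integral over $(1,x)$ is at most
$\lambda^px^\gamma\int_1^\infty y^p\,\nu(dy)=o(\lambda)$. Thus
$e^{\lambda Z}$ is a supermartingale for large $t$, and
\begin{equation}\label{sup}
\PP\big(\sup\nolimits_s Z_s>\beta t/4\big)\le e^{-\lambda\beta t/4}
=x^{-2\theta}.
\end{equation}

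Let $T:=1\wedge\inf\{s:\epsilon_s>1\}$. Then $T>0$ and
$\n(T<\zeta)\le\n(\zeta>1)+\n(\hgt>1)<\infty$. Take $t$ large. On the event
in the lemma we have $\epsilon_T\le1+x$, and some $s\in[T,\zeta)$ satisfies
$\epsilon_s+\beta s/2\ge\beta t/2$. For this $s$,
\[
\epsilon_s-\epsilon_T+\beta(s-T)/2\ge\beta t/2-1-x-\beta/2>\beta t/4,
\]
and no jump in $(T,s]$ reaches $x$. By (F4) and \eqref{sup}, the event has
measure at most $\n(T<\zeta)\,x^{-2\theta}$.
\qed

Write $\QQ_t:=\n(\,\cdot\mid J<\infty)$ and
$\mathcal P_\delta:=\delta\mathcal P/\beta$.

\begin{lemma}\label{L4}
As $t\to\infty$, we have $\n(J<\infty)\sim\n(\zeta)\,\overline\nu(\delta t)$.
Moreover, under $\QQ_t$,
\[
\Big(\frac\zeta t,\ \frac{\hgt}t,\
\Big\{\frac{\epsilon_s}t\Big\}_{s\ge0},\
\Big\{\frac{\epsilon_{ts}}t\Big\}_{s>0}\Big)
\Rightarrow
\Big(\frac{\mathcal P_\delta}\beta,\ \mathcal P_\delta,\
\{\mathcal P_\delta\one_{\{s\ge\mathcal T\}}\}_{s\ge0},\
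\{(\mathcal P_\delta-\beta s)^+\}_{s>0}\Big).
\]
\end{lemma}

\proof \textbf{Step 1: up to the jump.} Let $M_s:=\sup_{v<s}\epsilon_v$. For
bounded measurable $f\ge0$ and $y\ge\delta$, formula \eqref{comp} with
$H_s=f(s,M_s)\one_{\{s\le J\}}$ reads
\[
\n\big(f(J,M_J);\ J<\infty,\ \Delta\epsilon_J\ge yt\big)
=\overline\nu(yt)\cdot\n\Big(\int_0^{\zeta\wedge J}f(s,M_s)\,ds\Big).
\]
As $t\to\infty$ we have $J\uparrow\infty$, so the last factor increases to
the finite limit $\n(\int_0^\zeta f(s,M_s)\,ds)$. The choice $f=1$,
$y=\delta$ proves the first claim. For general $f$ and $y$, regular
variation shows that under $\QQ_t$ the variable $M_J$ is tight and
$(J,\Delta\epsilon_J/t)\Rightarrow(\mathcal T,\mathcal P_\delta)$. Put
$V:=\epsilon_J$. Since $0\le V-\Delta\epsilon_J\le M_J$,
\begin{equation}\label{JV}
(J,V/t)\Rightarrow(\mathcal T,\mathcal P_\delta).
\end{equation}

\textbf{Step 2: after the jump.} Let $X'$ be as in (F4) with $T=J$, and fix
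$\eta\in(0,\beta)$. By the strong law of large numbers,
$K:=\sup_{s\ge0}(|X'_s+\beta s|-\eta s)$ is finite. Its law does not depend
on $t$. The path $V+X'_s$ lies between the lines $V-K-(\beta+\eta)s$ and
$V+K-(\beta-\eta)s$, so
\[
\frac{V-K}{\beta+\eta}\le\zeta-J\le\frac{V+K}{\beta-\eta},\qquad
V\le\hgt\le V+M_J+K,\qquad
|\epsilon_{J+s}-(V-\beta s)^+|\le K+\eta s .
\]
The third bound holds for all $s\ge0$; for $s\ge\zeta-J$ it follows from the
first. Now $J$, $M_J$, $K$ and $V/t$ are tight, and $\eta$ is arbitrary.
Hence, for any $0<a<b$, the four quantities
\[
\frac{|\zeta-V/\beta|}t,\qquad\frac{|\hgt-V|}t,\qquad
\sup_{s\le b}\frac{|\epsilon_s-V\one_{\{s\ge J\}}|}t,\qquad
\sup_{a\le s\le b}\frac{|\epsilon_{ts}-(V-\beta ts)^+|}t
\]
tend to $0$ in $\QQ_t$-probability. The map
$(j,v)\mapsto v\one_{[j,\infty)}$ is continuous from
$(0,\infty)\times\mathbb R$ to $D$, and $\mathcal T>0$ almost surely. The
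lemma therefore follows from \eqref{JV}.
\qed

\textit{\textbf{Proof of Theorems~\ref{T3} and~\ref{T4}.}}
Let $A_t$ be $\{\zeta>t\}$, or $\{\hgt>\beta t\}$, or their intersection. In
the limit of Lemma~\ref{L4}, each of these events becomes
$\{\mathcal P_\delta>\beta\}$. This event has probability
$(\delta/\beta)^\theta$ and a null boundary, and given it,
$(\mathcal T,\mathcal P_\delta)$ has the law of $(\mathcal T,\mathcal P)$.
Also $(\delta/\beta)^\theta\,\overline\nu(\delta t)\sim\overline\nu(\beta t)$.
For a bounded continuous function $G$ of two paths, Lemma~\ref{L3} on
$\{J=\infty\}$ and Lemma~\ref{L4} on $\{J<\infty\}$ thus give
\[
\frac{\n\big(G(\{\epsilon_s/t\}_{s\ge0},\{\epsilon_{ts}/t\}_{s>0});\,A_t\big)}
{\n(\zeta)\,\overline\nu(\beta t)}
\to\EE\Big[G\big(\{\mathcal P\one_{\{s\ge\mathcal T\}}\}_{s\ge0},
\{(\mathcal P-\beta s)^+\}_{s>0}\big)\Big].
\]
The case $G=1$ is Theorem~\ref{T3}. Dividing by that case, with
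$A_t=\{\zeta>t\}$, proves Theorem~\ref{T4}.
\qed

\end{document}
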